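# A direct proof of Jones' interpolation theorem for noncommutative martingale Hardy spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Randrianantoanina proved that $(\mathcal H_1^c,\mathcal H_\infty^c)_{\theta,\gamma}=\mathcal H^c_{p,\gamma}$, where $1/p=1-\theta$, for every filtration of a semifinite von Neumann algebra. Moyart then proved that this couple is $K$-closed. We give a short proof of both results, with explicit constants. One recursion produces the decomposition directly at the endpoints $1$ and $\infty$, and one trace computation estimates it. The proof uses no martingale inequality, duality argument or reiteration theorem.

## 1. Introduction

### Notation

Let $\mathcal M$ be a von Neumann algebra with a normal faithful semifinite trace $\tau$. Let $(\mathcal M_k)_{k\ge1}$ be a filtration with trace-preserving conditional expectations $\mathcal E_k$, and put $\mathcal E_0=0$.

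**We identify a martingale with its difference sequence** $x=(x_k)_{k\ge1}$. Thus $x_k\in L_1(\mathcal M_k)+\mathcal M_k$ and $\mathcal E_{k-1}x_k=0$. We write $x^{(n)}=(x_1,\dots,x_n,0,\dots)$.

We view a sequence as the column $\sum_k x_k\otimes e_{k1}$ over $\mathcal N=\mathcal M\,\overline\otimes\,\mathcal B(\ell_2)$, and identify $\mathcal M$ with $\mathcal M\otimes e_{11}$. Then $\mathcal M$ acts entrywise on the right of columns, and
$$|x|=\Big(\sum_k|x_k|^2\Big)^{1/2}$$
is the column square function. We write $\mu(x)=\mu(|x|)$ for the generalized singular value function.

Let $\mathcal D$ be the space of martingales whose column lies in $L_1(\mathcal N)+\mathcal N$. For a symmetric function space $E\subset L_1+L_\infty$ on $(0,\infty)$, the column Hardy space is
$$\mathcal H_E^c=\{x\in\mathcal D:\mu(x)\in E\},\qquad \|x\|_E=\|\mu(x)\|_E .$$
We write $\mathcal H_p^c$ when $E=L_p$ and $\mathcal H^c_{p,\gamma}$ when $E=L_{p,\gamma}$. The remark at the end compares this with the definition by completion.

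As usual,
$$K(t,x;A_0,A_1)=\inf_{x=y+z}\big(\|y\|_{A_0}+t\|z\|_{A_1}\big),$$
and the norm of $(A_0,A_1)_{\theta,\gamma}$ is $\|t^{-\theta}K(t,x;A_0,A_1)\|_{L_\gamma(dt/t)}$.

### Results

**Theorem 1.** *Let $x\in\mathcal D$, and suppose $x=u+v$ with $u\in L_1(\mathcal N)$ and $v\in\mathcal N$. Then there are martingales $y\in\mathcal H_1^c$ and $z\in\mathcal H^c_\infty$ such that*
$$x=y+z,\qquad \|y\|_1\le 19\,\|u\|_1,\qquad \|z\|_\infty\le130\,\|v\|_\infty .$$

**Corollary 2.** *We have $\mathcal D=\mathcal H_1^c+\mathcal H_\infty^c$, and for $x\in\mathcal D$ and $t>0$,*
$$\int_0^t\mu_s(x)\,ds\le K(t,x;\mathcal H^c_1,\mathcal H^c_\infty)\le130\int_0^t\mu_s(x)\,ds. \tag{1}$$
*Consequently, if $0<\theta<1$, $1/p=1-\theta$ and $1\le\gamma\le\infty$, then with equivalent norms*
$$(\mathcal H_1^c,\mathcal H_\infty^c)_{\theta,\gamma}=\mathcal H^c_{p,\gamma}.$$
*In particular, $(\mathcal H_1^c,\mathcal H_\infty^c)_{\theta,p}=\mathcal H^c_p$.*

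A symmetric Banach function space $E$ is *fully symmetric* if the conditions $g\in E$ and $\int_0^s\mu(f)\le\int_0^s\mu(g)$ for all $s>0$ imply $f\in E$ and $\|f\|_E\le\|g\|_E$. The spaces $L_p$, $p\ge1$, are examples.

**Corollary 3.** *Let $E$ be fully symmetric. For $x\in\mathcal D$ and $t>0$,*
$$K(t,\mu(x);E,L_\infty)\le K(t,x;\mathcal H_E^c,\mathcal H^c_\infty)\le262\,K(t,\mu(x);E,L_\infty),$$
*where infinite values are allowed. In particular,*
$$K(t,x;\mathcal H_2^c,\mathcal H^c_\infty)\le524\Big(\int_0^{t^2}\mu_s(x)^2\,ds\Big)^{1/2}. \tag{2}$$

### Previous proofs

The interpolation identity in Corollary 2 is due to Randrianantoanina [R2, Theorem 3.5]. He first proves a weaker form of (2), with an additional dual Cesàro term and an additional integrability hypothesis [R2, Theorem 3.1]. That step uses two successive Cuculescu constructions, the noncommutative dual Doob inequality with the sharp order of its constant, and an extrapolation theorem. He then reaches $\mathcal H_1^c$ through Musat's interpolation theorem for finite indices [Mu] and Wolff's theorem.

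Moyart [Mo] proved the stronger $K$-closedness statement, which is Theorem 1 with some absolute constants. His proof adapts Bourgain's method [B]. It rests on the noncommutative Gundy decomposition [PR], Pisier's duality lemma for $K$-closedness [P], and the Wolff-type theorem of Kislyakov and Xu. It also covers mixed Hardy spaces, which we do not treat. The commutative case has since been extended to Köthe function spaces satisfying Lépingle's inequality [R3].

### What is new

The contribution of this note is the proof, together with its explicit constants. Both earlier noncommutative proofs treat separate ranges of indices and then glue them. We work with $L_1$ and $L_\infty$ from the start and need none of the theorems just listed. The argument has two ingredients.

1. We stop according to the square function of the martingale $z$ *being constructed*. This makes $z$ bounded after a single pass.
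2. A truncated and recentred increment is positively correlated with the error made in truncating it (Lemma 4). Pairing $x-z$ with $z$ on the stopped part therefore controls both the errors and the trace of the stopped part.

Stopping by decreasing spectral projections goes back to Cuculescu [C], and it is applied to square functions in [R1, R2]. Removing large jumps and compensating for them is an idea of Gundy [G] and Davis [D]. Estimating the error separately on and off a small exceptional set is part of Bourgain's method.

### Standard facts

We use the spectral theorem, Hölder's inequality, and the fact that $\mathcal E_k$ is a trace-preserving $\mathcal M_k$-bimodule map, contractive on $L_1$ and $L_\infty$.

For $p\in\{1,\infty\}$, a sequence $a$ defines a column in $L_p(\mathcal N)$ exactly when $\sup_n\|a^{(n)}\|_p<\infty$, and this supremum is its norm [PX].

From [FK] we use that $|a|$ and $\mu(a)$ have the same distribution function, and that
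$$\mu_s(u+v)\le\mu_s(u)+\|v\|_\infty,\qquad K(t,a;L_1,L_\infty)=\int_0^t\mu_s(a)\,ds. \tag{3}$$
The first inequality shows that if $a=u+v$ with $u\in L_1$ and $\|v\|_\infty<r$, then
$$(|a|-r)_+\in L_1\qquad\text{and}\qquad\tau\big(\chi_{(r,\infty)}(|a|)\big)<\infty. \tag{4}$$

## 2. Truncating one increment

For a measurable operator $h$ with polar decomposition $h=\omega|h|$, and for $r>0$, put
$$T_r(h)=\omega\min(|h|,r).$$
Then $\|T_r(h)\|_\infty\le r$. Also $T_r(h)$ has the same right support as $h$. So if $h=hq$ for a projection $q$, then $T_r(h)=T_r(h)q$.

**Lemma 4.** *Let $\mathcal E$ be one of the maps $\mathcal E_k$, $k\ge0$. Let $h\in L_1(\mathcal M)+\mathcal M$ satisfy $\mathcal Eh=0$ and $(|h|-r)_+\in L_1$. Put*
$$\zeta=T_r(h)-\mathcal E\,T_r(h),\qquad w=h-\zeta .$$
*Then $w\in L_1$ and*
$$\tau(\zeta^*w)\ge\frac r2\,\|w\|_1 .$$

*Proof.* Write $h=a+b$ with $a=T_r(h)$ and $b=\omega(|h|-r)_+\in L_1$. Then $a^*b=r|b|$ and $\mathcal Ea=-\mathcal Eb$. Hence $w=b-\mathcal Eb$, so that $\|w\|_1\le2\|b\|_1$ and $\mathcal Ew=0$. The last identity gives $\tau((\mathcal Ea)^*w)=0$. Therefore
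$$\tau(\zeta^*w)=\tau(a^*w)=\tau(a^*b)-\tau\big((\mathcal Ea)^*\,\mathcal Eb\big)=r\|b\|_1+\|\mathcal Ea\|_2^2\ge\frac r2\|w\|_1. \qquad\square$$

## 3. Proof of Theorem 1

Multiplying on the right by $1\otimes e_{11}$, we may assume that $u$ and $v$ are columns. If $v=0$, take $z=0$. Otherwise put
$$C=\sqrt{65},\qquad\lambda=2C\|v\|_\infty .$$
Start from $S_0=0$ and $q_0=1$, and define for $k\ge1$
$$z_k=(\mathrm{id}-\mathcal E_{k-1})\,T_{4\lambda}(x_kq_{k-1}),\qquad S_k=\Big(\sum_{j\le k}|z_j|^2\Big)^{1/2},\qquad q_k=\chi_{[0,\lambda]}(S_k). \tag{5}$$
By induction $z_k,q_k\in\mathcal M_k$, and
$$\mathcal E_{k-1}z_k=0,\qquad z_k=z_kq_{k-1},\qquad\|z_k\|_\infty\le8\lambda .$$
Thus $z=(z_k)$ and $y=x-z$ are martingales.

**Step 1: the bound for $z$.** We have $S_k^2=S_{k-1}^2+q_{k-1}|z_k|^2q_{k-1}$. So $q_{k-1}$ commutes with $S_k^2$, and
$$S_k^2(1-q_{k-1})=S_{k-1}^2(1-q_{k-1}),\qquad S_k^2q_{k-1}\le(\lambda^2+64\lambda^2)\,q_{k-1}.$$
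By functional calculus, the first relation gives $q_k(1-q_{k-1})=q_{k-1}(1-q_{k-1})=0$. Hence the projections $q_k$ decrease. The two relations together give $S_k\le C\lambda$ by induction on $k$. Therefore
$$\|z\|_\infty\le C\lambda=130\,\|v\|_\infty .$$

**Step 2: integrability.** Put
$$w_k=y_kq_{k-1}=x_kq_{k-1}-z_k .$$
By (4), Lemma 4 applies to $h=x_kq_{k-1}=u_kq_{k-1}+v_kq_{k-1}$, with $r=4\lambda$ and $\mathcal E=\mathcal E_{k-1}$. So $w_k\in L_1$ and
$$\tau(z_k^*w_k)\ge2\lambda\|w_k\|_1. \tag{6}$$

We check by induction that $y^{(n)}\in L_1$ and $\tau(1-q_n)<\infty$. This is trivial for $n=0$. If it holds for $n-1$, then $y_n=w_n+x_n(1-q_{n-1})$ lies in $L_1$, and hence so does $y^{(n)}$. Now apply (4), with $r=\lambda$, to
$$z^{(n)}=(u^{(n)}-y^{(n)})+v^{(n)} .$$
Since $|z^{(n)}|=S_n$, this gives $\tau(1-q_n)<\infty$.

**Step 3: the trace computation.** Fix $n$, and write $q=q_n$ and $e=1-q_n$. Let $k\le n$. Since $z_k^*=q_{k-1}z_k^*$ and $e$ commutes with $q_{k-1}$,
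$$\tau(ez_k^*y_k)=\tau(ez_k^*y_kq_{k-1})=\tau(z_k^*w_k)-\tau(qz_k^*w_k).$$
We have $|z_kq|^2\le qS_n^2q\le\lambda^2$, so the last term has modulus at most $\lambda\|w_k\|_1$. Using (6), and then $y_kq=w_kq$, we obtain
$$\operatorname{Re}\tau(ez_k^*y_k)\ge\lambda\|w_k\|_1\ge\lambda\|y_kq\|_1 .$$
Sum over $k\le n$ and substitute $y_k=x_k-z_k$. The triangle inequality, Hölder's inequality and Step 1 give
$$\lambda\|y^{(n)}q\|_1+\tau(S_n^2e)\le\operatorname{Re}\tau\big((z^{(n)})^*xe\big)\le C\lambda\|xe\|_1 .$$
As $e=\chi_{(\lambda,\infty)}(S_n)$, we have $|z^{(n)}e|=S_ne$ and $S_n^2e\ge\lambda S_ne$. Dividing by $\lambda$, we conclude that
$$\|y^{(n)}q\|_1+\|z^{(n)}e\|_1\le C\|xe\|_1. \tag{7}$$

**Step 4: the bound for $y$.** Since $|z^{(n)}e|=S_ne\ge\lambda e$, inequality (7) gives $\lambda\tau(e)\le C\|xe\|_1$. By the choice of $\lambda$,
$$\|xe\|_1\le\|u\|_1+\|v\|_\infty\,\tau(e)\le\|u\|_1+\tfrac12\|xe\|_1 .$$
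All terms are finite by Step 2, so $\|xe\|_1\le2\|u\|_1$.

Finally, $y^{(n)}=y^{(n)}q-z^{(n)}e+x^{(n)}e$. Another use of (7) gives
$$\|y^{(n)}\|_1\le(C+1)\|xe\|_1\le2(\sqrt{65}+1)\|u\|_1\le19\,\|u\|_1 .$$
Taking the supremum over $n$ completes the proof. $\square$

## 4. Proofs of the corollaries

*Proof of Corollary 2.* Theorem 1 shows that $\mathcal D=\mathcal H_1^c+\mathcal H_\infty^c$ and that
$$K(t,x;\mathcal H_1^c,\mathcal H^c_\infty)\le130\,K(t,x;L_1(\mathcal N),\mathcal N).$$
The reverse inequality holds with constant $1$, because a decomposition into martingales is in particular a decomposition into operators. With (3), this proves (1).

It follows that the norm of $x$ in $(\mathcal H_1^c,\mathcal H^c_\infty)_{\theta,\gamma}$ equals, up to a factor between $1$ and $130$,
$$\Big\|\,t^{1/p}\cdot\frac1t\int_0^t\mu_s(x)\,ds\,\Big\|_{L_\gamma(dt/t)} .$$
Since $\mu(x)$ decreases, this is at least the Lorentz quasi-norm $\|t^{1/p}\mu_t(x)\|_{L_\gamma(dt/t)}$. By Hardy's inequality it is at most $p/(p-1)$ times that quasi-norm [BS, Chapter 4, Lemma 4.5]. Both spaces in the statement lie in $\mathcal D$, so they coincide, with equivalent norms. $\square$

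*Proof of Corollary 3.* Write $f=\mu(x)$. If $x=y+z$ with $y\in\mathcal H_E^c$ and $z\in\mathcal H_\infty^c$, then $(f-\|z\|_\infty)_+\le\mu(y)$ by (3). The decomposition
$$f=(f-\|z\|_\infty)_++\min(f,\|z\|_\infty)$$
gives the left inequality.

For the right inequality, let $f=g+h$ with $g\in E$ and $m=\|h\|_\infty<\infty$. It suffices to write $x=y+z$ with martingales satisfying $\|y\|_E\le262\|g\|_E$ and $\|z\|_\infty\le260m$.

The set $\{f>2m\}$ is an interval $(0,\sigma)$, and $f\le2|g|$ almost everywhere on it. If $\sigma=0$, take $z=x$. If $\sigma=\infty$, take $y=x$. Otherwise apply Theorem 1 with $u=x\,\chi_{(2m,\infty)}(|x|)$ and $v=x-u$. This gives $x=y+z$ with
$$\|y\|_1\le19\int_0^\sigma f,\qquad\|z\|_\infty\le260m .$$
For $s<\sigma$, (3) gives $\mu_s(y)\le f(s)+260m\le131f(s)$. Using this for $s\le\sigma$, and the $L_1$ bound for $s>\sigma$, we get
$$\int_0^s\mu(y)\le131\int_0^sf\chi_{(0,\sigma)}\qquad(s>0).$$
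Full symmetry now yields $\|y\|_E\le131\|f\chi_{(0,\sigma)}\|_E\le262\|g\|_E$, as required.

For (2), take $E=L_2$ and note that
$$K(t,f;L_2,L_\infty)\le\|f\chi_{(0,t^2)}\|_2+tf(t^2)\le2\|f\chi_{(0,t^2)}\|_2. \qquad\square$$

Corollary 2 contains [R2, Theorem 3.5]. Inequality (2) contains [R2, Theorem 3.1], without its dual Cesàro term or its integrability hypothesis. The row versions follow by taking adjoints.

**Remark on the definition of the spaces.** In [R2], $\mathcal H_\infty^c$ is defined as above, while $\mathcal H_E^c$ is introduced as the completion of the finite martingales in $E(\mathcal M)\cap\mathcal M$. When $E$ is $L_p$ or $L_{p,\gamma}$ with $p,\gamma<\infty$, the two definitions agree. Indeed, $x^{(n)}\to x$ in $E(\mathcal N)$ by order continuity. Also $L_1(\mathcal M)\cap\mathcal M$ is dense in $E(\mathcal M)$, so each $x_k$ is a limit of elements $(\mathcal E_k-\mathcal E_{k-1})a$ with $a\in L_1(\mathcal M)\cap\mathcal M$.

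For $\gamma=\infty$, the identity of spaces has to be read with the definition used here. Already for the constant filtration of $L_\infty(0,1)$, the interpolation space is all of $L_{p,\infty}(0,1)$, in which bounded functions are not dense. The norm equivalence of Corollary 2 holds on the smaller completed space by restriction.
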